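\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\db{\mathrm{D^b}}
\def\Hom{\operatorname{Hom}}
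\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\Perf{\operatorname{Perf}}
\def\thick{\operatorname{thick}}
\def\cone{\operatorname{cone}}
\def\coker{\operatorname{coker}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Composition series without exceptional sequences]{Derived categories with a composition series and no full exceptional sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triangulated category has finite length if its lattice of thick subcategories contains a finite maximal chain.
Every full exceptional sequence gives such a chain.
We prove that the converse fails for derived categories of smooth projective varieties.
In fact, the derived category of every smooth complex projective variety is admissible in that of a smooth projective rational variety whose derived category has finite length.
Thus finite length forces neither a diagonal Hodge diamond nor a finitely generated Grothendieck group.
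We also show that every nonzero smooth and proper dg category acquires a composition series of length nine when six suitable exceptional objects are glued to it.
\end{abstract}

\maketitle

\section{Introduction}
The lattice of thick subcategories of the bounded derived category $\db(X)$ of a smooth projective variety is known in very few cases; see \cite{HO} for elliptic curves.
To extract accessible invariants from this lattice, Hirano, Kalck and Ouchi \cite{HKO} introduced composition series.
A nonzero triangulated category is {\it simple} if its only thick subcategories are zero and itself.
A {\it composition series} of $\cT$ is a chain
$$
0=\cS_0\subsetneq\cS_1\subsetneq\cdots\subsetneq\cS_n=\cT
$$
of thick subcategories with simple Verdier quotients $\cS_i/\cS_{i-1}$, and $\cT$ has {\it finite length} if it admits one.

A full exceptional sequence gives a composition series.
The existence of such a sequence is a severe restriction on a variety, as the additivity of $K$-theory and of Hochschild homology shows.

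\begin{thm}[{cf.\ \cite{Kuz}}]\label{known}
Let $Y$ be a smooth complex projective variety such that $\db(Y)$ has a full exceptional sequence.
Then $K_0(Y)$ is free of finite rank, and $h^{p,q}(Y)=0$ for $p\ne q$.
\end{thm}

It is proved in \cite{HKO} that every composition series of the derived category of a finite acyclic quiver comes from a full exceptional sequence, and that some toric surfaces have composition series of other lengths.
These surfaces still have full exceptional sequences.
So do the stably irrational varieties recently constructed in \cite{Irr}.
To our knowledge, the following basic problem about the new notion has remained open.

\begin{prob}\label{problem}
Let $Y$ be a smooth projective variety such that $\db(Y)$ has finite length.
Must $\db(Y)$ have a full exceptional sequence?
Must $Y$ at least satisfy the conclusions of Theorem \ref{known}?
\end{prob}

We answer both questions negatively.
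Our main result says that any variety at all can occur inside one of finite length.

\begin{thm}[Theorem \ref{geom}]\label{mainA}
Let $X$ be a smooth complex projective variety.
There is a closed embedding of $X$, of codimension at least two, into an iterated Grassmann bundle over a point, such that the blow-up $Y$ along $X$ has a derived category of finite length.
\end{thm}

\noindent
The variety $Y$ is rational, and $\db(X)$ is an admissible subcategory of $\db(Y)$.
Taking $X$ to be an elliptic curve gives the following.

\begin{cor}[Example \ref{elliptic}]
There is a smooth complex projective variety $Y$ such that $\db(Y)$ has finite length, $h^{2,1}(Y)=1$, and $K_0(Y)$ is uncountable.
The category $\db(Y)$ has no full exceptional sequence, and it has an admissible subcategory which is not of finite length.
\end{cor}

Theorem \ref{mainA} is deduced from a statement about dg categories over an arbitrary field, in which the length is bounded uniformly.

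\begin{thm}[Theorem \ref{nine}]\label{mainB}
Let $\cA$ be a smooth and proper dg category with $\Perf\cA\ne0$.
There is a smooth and proper dg category $\cD$ with a semiorthogonal decomposition
$$
\Perf\cD=\la E_1,E_2,E_3,\Perf\cA,E_4,E_5,E_6\ra,
$$
where the $E_i$ are exceptional, such that $\Perf\cD$ has a composition series of length nine.
\end{thm}

One of the nine factors is generated by the image of $\cA$.
The model for this factor comes from operator algebras.
Kumjian \cite{Kum} used Pimsner's Toeplitz algebras \cite{Pim} of bimodules of infinite multiplicity to embed a separable unital $C^*$-algebra in a simple one with the same $K$-theory.
The basic case is Cuntz's algebra $\cO_\infty$ \cite{Cun}, and ring-theoretic Toeplitz algebras are studied in \cite{CO}.
We use a graded analogue, and two further things have to be proved.
The first is the absence of thick subcategories, rather than of ideals.
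The second is that this infinitely generated category is a subquotient of a smooth and proper one, with finite length above and below it.

The varieties we obtain have large dimension, and we have not tried to minimize it.
We do not know whether a variety that is not rationally connected can have a derived category of finite length.

Section 2 collects general tools for building composition series.
Section 3 constructs the category $\cD$ and proves Theorem \ref{mainB}.
Section 4 realizes the construction geometrically and proves Theorem \ref{mainA}.

\section{Composition series of triangulated categories}

This section records how composition series behave under quotients, and gives a first supply of them.

\begin{conv}
\begin{enumerate}[\rm(1)]
\item
Categories are essentially small and linear over a field $k$, and $(-)^*$ is the graded $k$-dual.
We put $\Hom^*(M,N)=\bigoplus_j\Hom(M,N[j])$.
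The thick subcategory generated by a class $\cE$ of objects is $\thick(\cE)$.
A {\it generator} of $\cT$ is an object $G$ with $\thick(G)=\cT$.
\item
The notation $\cT=\la\cT_1,\dots,\cT_n\ra$ means a semiorthogonal decomposition, with $\Hom^*(\cT_j,\cT_i)=0$ for $i<j$.
\item
For a dg category $\cC$, we write $\cC(z,z')$ for the complex of morphisms from $z$ to $z'$, and $\Perf\cC$ for the derived category of perfect right modules.
Objects are identified with the modules they represent.
We use the gluing of dg categories along a bimodule as in \cite[Section 4]{KL} and \cite[Section 3]{Orl16}.
An enhanced semiorthogonal decomposition is determined by its two components and the quasi-isomorphism class of the bimodule of morphisms between them.
Gluing smooth and proper categories along a bimodule with finite-dimensional cohomology gives a smooth and proper category.
\item
If $\cC$ is smooth and proper, then $\Perf\cC$ has a generator and a Serre functor, and every module whose values have finite-dimensional total cohomology is perfect.
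\end{enumerate}
\end{conv}

An exact functor is an {\it equivalence up to summands} if it is fully faithful and every object of the target is a summand of an object in the image.

\begin{prop}[{\cite[Propositions 2.9(1) and 2.11(1)]{Mat}}]\label{lattice}
\begin{enumerate}[\rm(1)]
\item
For a thick subcategory $\cS\subseteq\cT$, taking preimages identifies the lattice of thick subcategories of $\cT/\cS$ with the lattice of those of $\cT$ that contain $\cS$.
\item
An equivalence up to summands induces an isomorphism of lattices of thick subcategories.
\end{enumerate}
\end{prop}

In particular, composition series of $\cS$ and of $\cT/\cS$ can be concatenated to one of $\cT$.
We regard the zero category as having length zero.

\begin{lem}\label{sod}
Let $\cT=\la\cT_1,\dots,\cT_n\ra$, and let $\cN_i\subseteq\cT_i$ be thick subcategories.
Then
$$
\cT/\thick(\cN_1,\dots,\cN_n)=\la\cT_1/\cN_1,\dots,\cT_n/\cN_n\ra.
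$$
If each $\cT_i/\cN_i$ has a composition series of length $l_i$, then this quotient has one of length $\sum l_i$.
\end{lem}

\begin{proof}
By induction we may take $n=2$.
An object lies in $\thick(\cN_1,\cN_2)$ exactly when its two components lie in $\cN_1$ and $\cN_2$.
Hence the inclusions and the projection functors descend to the quotients, together with their adjunctions and the decomposition triangles.
This gives the first assertion, and the second follows from Proposition \ref{lattice}.
\end{proof}

For example, the quotient by the subcategory generated by any subset of a full exceptional sequence has finite length.

The next lemma extends the simplicity of the category generated by a bouquet sphere-like object \cite[Section 2.1]{HKO}.
The last step of its proof is the argument of Happel and Ringel \cite[Lemma 4.1]{HR}.

\begin{lem}\label{square}
Let $\cC$ be a dg category with objects $C_1,\dots,C_r$ and with an additional $\ZZ$-grading, called weight, which the differential preserves.
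Suppose that
$$
\bigoplus_{i,j}H^*\cC(C_i,C_j)=S\oplus W,\qquad S=\bigoplus_i k1_{C_i}\cong k^r,
$$
where $W$ is finite-dimensional and lies in a single nonzero weight.
Then the subcategories $\thick(C_1,\dots,C_i)$ form a composition series of $\Perf\cC$.
\end{lem}

\begin{proof}
Take a strictly unital minimal $A_\infty$-model preserving weight.
All products of two or more elements of $W$ vanish for weight reasons.
Thus we may replace $\cC$ by the graded algebra $\Lambda=S\oplus W$, with $W^2=0$ and zero differential.
The functor $-\otimes^{\mathbf L}_\Lambda S$ shows that the inclusions in the chain are strict.
By induction on $r$, it suffices to show that $\thick(C_1,\dots,C_{r-1})$ is maximal.

By a {\it representation} we mean a finite-dimensional graded right $S$-module $M$ with an $S$-linear map $\delta:M\to M\otimes_SW$ of degree one, which admits a finite filtration by subrepresentations with $\delta=0$ on the quotients.
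It defines a twisted complex $\widehat M=(M\otimes_S\Lambda,\delta)$.
Short exact sequences give exact triangles, and the one-dimensional representations give the shifts of the $C_i$.

A closed morphism $\widehat M\to\widehat M'$ has the form $f_0+f_1$, where $f_0$ is a morphism of representations and $f_1$ has coefficients in $W$.
Cancel the invertible part of $f_0$ in its cone.
Since $W^2=0$, what remains is the twisted complex of an extension of $(\ker f_0)[1]$ by $\coker f_0$.
So the objects $\widehat M$ form a triangulated subcategory that generates $\Perf\Lambda$.
By Proposition \ref{lattice}(2) we may work in this subcategory.

Let $\cX$ be a thick subcategory strictly containing $\thick(C_1,\dots,C_{r-1})$.
Choose $M$ of least dimension such that $\widehat M\in\cX$ and $M$ is nonzero at the vertex $r$.
It has a one-dimensional subrepresentation and a one-dimensional quotient.
By minimality both lie at the vertex $r$.
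Hence there is a morphism $M\to M'$ to a shift of $M$ whose image $J$ is one-dimensional and lies at $r$.

The group $\Ext^1(M_1,M_2)$ of representations is the cokernel of a natural map
$$
\Hom^0_S(M_1,M_2)\to\Hom^1_S(M_1,M_2\otimes_SW),
$$
so $\Ext^1(M_1,-)$ preserves surjections.
The extension $0\to J\to M'\to M'/J\to0$ is therefore the pushout of an extension $0\to M\to M''\to M'/J\to0$.
This gives an exact sequence
$$
0\to M\to J\oplus M''\to M'\to0.
$$
It follows that $\widehat J\in\cX$, and so $C_r\in\cX$.
\end{proof}

We compute Verdier quotients by means of the following form of dg localization.
Here $\cC\la\zeta_1,\dots,\zeta_n\ra$ denotes a {\it semifree extension}: the $\zeta_i$ are freely adjoined homogeneous morphisms between objects of $\cC$, and $d\zeta_i$ is a cycle of $\cC\la\zeta_1,\dots,\zeta_{i-1}\ra$.

\begin{lem}\label{collapse}
Let $\cC'$ be obtained from a dg category $\cC$ by successively adjoining finitely many objects, each together with one free closed arrow of degree zero to or from an object already present.
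Let $\Sigma$ be the set of these arrows, and let $\cC'\to\cC$ be the retraction which sends them to identities.
Let $\cC'\la\zeta\ra$ be a semifree extension and $\cC\la\zeta\ra$ its pushout along the retraction.
Then
$$
\Perf\cC'\la\zeta\ra/\thick(\cone f\mid f\in\Sigma)\to\Perf\cC\la\zeta\ra
$$
is an equivalence up to summands.
\end{lem}

\begin{proof}
Let $I$ be the $k$-linear category of the quiver $\bullet\to\bullet$.
The dg localization at an arrow is the homotopy pushout along $I\to k$, and its modules are the modules that invert the arrow \cite[Section 8.2]{Toe}.
These form the right orthogonal of the cone.
So by \cite[Theorem 2.1]{Nee}, dg localization induces on perfect modules the Verdier quotient by the cone, up to summands.

Over a field the model category of dg categories is left proper \cite{Hol}.
Hence pushouts along the cofibrations $k\to I$ and $\cC'\to\cC'\la\zeta\ra$ are homotopy pushouts.
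As the composite $k\to I\to k$ is the identity, $\cC'\to\cC$ is the localization at $\Sigma$.
Pasting homotopy pushouts shows that the same holds for $\cC'\la\zeta\ra\to\cC\la\zeta\ra$.
\end{proof}

\section{Simple subquotients of smooth and proper categories}

In this section, $\cA$ is a smooth and proper dg category with $\Perf\cA\neq0$.
We enlarge it so that $H^0\cA=\Perf\cA$.
Fix two generators $F$ and $G$.
They may be equal, but Section 4 requires the extra freedom.
Put
$$
\varphi(a)=\cA(F,a)\quad(a\in\cA),\qquad\Phi=\varphi(G).
$$
The space $H^*\Phi$ is nonzero and finite-dimensional.
Fix an integer $m$ such that $j+m\ge1$ whenever $H^j\Phi\ne0$.

\begin{dfn}\label{cats}
\begin{enumerate}[\rm(1)]
\item
Let $\cC$ be obtained from $\cA$ by adding objects $U$ and $V$, each with endomorphism algebra $k$, and
$$
\cC(U,a)=\varphi(a),\qquad\cC(a,V)=\varphi(a)^*,\qquad\cC(U,V)=kc.
$$
There are no other new morphisms.
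The element $c$ has degree zero, and the composite of $\xi\in\varphi(a)$ and $\lambda\in\varphi(a)^*$ is $\lambda\xi=\lambda(\xi)c$.
\item
Let $\cD$ be obtained from $\cC$ by adding objects $B,U_0,V_0,B'$ and closed arrows
\begin{gather*}
\sigma:B\to G,\qquad b:B\to U,\qquad u,y:U_0\to U,\\
v,y':V\to V_0,\qquad b':V\to B',
\end{gather*}
subject to the relations
$$
y'cy=vcu,\qquad y'cb=0,\qquad b'cy=0.
$$
The arrows $\sigma,u,v$ have degree zero, and $b,y,b',y'$ have degrees $m,1,-m,-1$.
Put $t=b'cb:B\to B'$.
\item
Let $\cQ$ be obtained from $\cC$ by adding closed arrows
$$
b:G\to U,\qquad y:U\to U,\qquad y':V\to V,\qquad b':V\to G
$$
of the same degrees as in (2), subject to the relations
\begin{equation}\label{rel}
y'cy=c,\qquad y'cb=0,\qquad b'cy=0,\qquad b'cb=1_G.
\end{equation}
\end{enumerate}
\end{dfn}

The category $\cD$ is an iterated gluing.
It is smooth and proper, its six new objects are exceptional, and
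\begin{equation}\label{six}
\Perf\cD=\la B,U_0,U,\Perf\cA,V,V_0,B'\ra.
\end{equation}
Sending $\sigma,u,v,t$ to identities defines a dg functor $\cD\to\cQ$.
Write $C_f$ for the cone of $f$, and set
$$
\cN=\thick(C_\sigma,C_u,C_v,C_t)\subseteq\Perf\cD.
$$
We treat $\cN$ first, and then the quotient by it.

\begin{prop}\label{bottom}
The category $\cN$ has a composition series of length four.
\end{prop}

\begin{proof}
For each $f\in\{\sigma,u,v,t\}$, composition with $f$ is an injective map of representable modules.
So $C_f$ is quasi-isomorphic to its cokernel $N_f$.
The values of these modules are as follows, where $a\in\cA$.
{\small
$$
\begin{array}{c|ccccccc}
 &B&U_0&U&a&V&V_0&B'\\ \hline
N_\sigma&(\cA(G,G)/k)\sigma\oplus\Phi b&\Phi u\oplus\Phi y&\Phi&\cA(a,G)&0&0&0\\
N_u&kb&ky&k&0&0&0&0\\
N_v&y'\Phi^*\sigma&ky'cu&ky'c&y'\varphi(a)^*&ky'&k&0\\
N_t&b'\Phi^*\sigma&kb'cu&kb'c&b'\varphi(a)^*&kb'&0&k
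\end{array}
$$}
For $f:z\to z'$, the complex $\RHom(C_f,N_g)$ is the fibre of $N_g(z')\to N_g(z)$.
This gives the next table, whose rows are the sources.
The entries marked with a dot are not needed.
$$
\begin{array}{c|cccc}
 &C_\sigma&C_u&C_v&C_t\\ \hline
C_\sigma&k\oplus\Phi b[-1]&kb[-1]&0&0\\
C_u&\Phi y[-1]&k\oplus ky[-1]&0&0\\
C_v&\cdot&\cdot&k\oplus ky'[-1]&kb'[-1]\\
C_t&\cdot&\cdot&y'\Phi^*\sigma[-1]&k\oplus b'\Phi^*\sigma[-1]
\end{array}
$$
Thus $\cN=\la\thick(C_v,C_t),\thick(C_\sigma,C_u)\ra$.

Give $b,y$ weight $1$, give $b',y'$ weight $-1$, and give $\sigma,u,v$ and all morphisms of $\cC$ weight $0$.
The relations of $\cD$ are homogeneous, and $t$ has weight $0$.
Apart from the identities, the upper left block of the table has weight $1$ and the lower right block has weight $-1$.
Lemma \ref{square} now gives a composition series of length two in each of the two components.
\end{proof}

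Before the relations \eqref{rel} are imposed, a morphism of $\cQ$ is a sum of tensors $x_0g_1x_1\cdots g_rx_r$, with $x_i$ in $\cC$ and $g_i\in\{b,y,b',y'\}$.
Call the string $g_1\cdots g_r$ {\it reduced} if no primed symbol is immediately followed by an unprimed one.

\begin{prop}\label{normal}
\begin{enumerate}[\rm(1)]
\item
Each morphism complex of $\cQ$ is the direct sum, over the reduced strings, of the corresponding tensor products of morphism complexes of $\cC$.
\item
The functor $\Perf\cD/\cN\to\Perf\cQ$ is an equivalence up to summands.
\end{enumerate}
\end{prop}

\begin{proof}
Adjoin to $\cC$ the objects $B,B',U_0,V_0$ by means of free arrows $\sigma,t,u,v$.
Then adjoin free closed arrows $b,y,b',y'$, and four further free arrows with
$$
d\zeta_{y'y}=y'cy-vcu,\quad d\zeta_{y'b}=y'cb,\quad d\zeta_{b'y}=b'cy,\quad d\zeta_{b'b}=b'cb-t.
$$
Call the result $\widetilde\cD$.
Each $\zeta$ starts at $B$ or $U_0$, which receive no arrows, and ends at $B'$ or $V_0$, which emit none.
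So the kernel of the surjection $\widetilde\cD\to\cD$ has the four $\zeta$ and the four $d\zeta$ as a basis.
It is acyclic, and $\widetilde\cD\to\cD$ is a quasi-equivalence.

Let $\widetilde\cQ=\cC\la b,y,b',y',\zeta\ra$ be obtained from $\widetilde\cD$ by collapsing $\sigma,t,u,v$.
Its differential is $d_0+d_1$, where $d_0$ comes from $\cC$ and $d_1$ lowers the number of $\zeta$'s by one.
The $d_1$-homology of the part without $\zeta$ is $\cQ$ by definition.

Filter $\widetilde\cQ$ by the length of strings, with each $\zeta$ counted twice.
On the associated graded complex, $d_1$ replaces $\zeta_{\beta\alpha}$ by $\beta c\alpha$.
Group the summands according to the string obtained by making all of these replacements.
In such a string, the adjacent pairs consisting of a primed symbol followed by an unprimed one are disjoint.
The tensor factor inside each pair is $\cC(U,V)=kc$.
Hence the group of summands is a tensor product with one acyclic factor
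$$
k\zeta_{\beta\alpha}\xrightarrow{\ \cong\ }k\beta c\alpha
$$
for each pair.
The filtration is exhaustive and bounded below.
Therefore the inclusion into $\widetilde\cQ$ of the sum over reduced strings is a quasi-isomorphism, both for $d_1$ and for $d_0+d_1$.

The statement for $d_1$ proves (1).
The statement for $d_0+d_1$ then shows that $\widetilde\cQ\to\cQ$ is a quasi-equivalence, and (2) follows from Lemma \ref{collapse}.
\end{proof}

Let $\cP$ be the full dg subcategory of $\cQ$ on the objects of $\cA$.
This is the Toeplitz category mentioned in the introduction.
Put $e_n=y^nb$ and $e'_n=b'(y')^n$ for $n\ge0$.
By \eqref{rel},
\begin{equation}\label{dual}
e'_n\,c\,e_l=\delta_{nl}1_G.
\end{equation}
In $\cC$ there are no nonzero morphisms into $U$ from another object, nor out of $V$ to another object.
So a reduced string that contributes to $\cP$ is a product of $e_n$'s followed by a product of $e'_n$'s.
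For $N\ge1$, the strings involving only indices $n<N$ span a dg subcategory $\cP_N$, and $\cP=\bigcup_N\cP_N$.

We describe the cohomology of $\cP_N$.
For each $a\in\cA$, choose a homogeneous basis $\{\xi\}$ of $H^*\varphi(a)$, with dual basis $\{\xi^*\}$.
A {\it letter at $a$} is a pair $i=(\xi,n)$ with $0\le n<N$.
It gives classes
$$
s_i=\xi e_n:G\to a,\qquad s_i^*=e'_n\xi^*:a\to G
$$
of opposite degrees.
A {\it word at $a$} is a sequence $w=i_1\cdots i_r$, where $i_1$ is a letter at $a$ and the others are letters at $G$.
Put
$$
|w|=r,\qquad s_w=s_{i_1}\cdots s_{i_r},\qquad s_w^*=s^*_{i_r}\cdots s^*_{i_1},\qquad\deg w=\deg s_w.
$$
The empty word gives $1_a$.
By the choice of $m$, each letter at $G$ has positive degree.
In particular, there are only finitely many words at $G$ of any given degree.

By Proposition \ref{normal}(1) and the K\"unneth formula, every element of $H^*\cP_N(a,a')$ is uniquely a finite sum
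\begin{equation}\label{basis}
\sum_{w,w'}s_w\,x_{w,w'}\,s^*_{w'},
\end{equation}
where $w$ runs over the words at $a'$, $w'$ over the words at $a$, and $x_{w,w'}$ is a morphism of $H^*\cA$ with the appropriate source and target.
For letters $i,j$ at the same object and $x\in H^*\cA(a,a')$, we have
$$
s_i^*s_j=\delta_{ij}1_G,\qquad
xs_{(\xi,n)}=\sum_\eta\eta^*(x\xi)\,s_{(\eta,n)},\qquad
s^*_{(\eta,n)}x=\sum_\xi\eta^*(x\xi)\,s^*_{(\xi,n)}.
$$
Hence $p_a=1_a-\sum_is_is_i^*$, where $i$ runs over the letters at $a$, is an idempotent of degree zero satisfying
\begin{equation}\label{vacuum}
p_as_i=0,\qquad s_i^*p_a=0,\qquad xp_a=p_{a'}x.
\end{equation}

The next two lemmas treat the objects that these idempotents detect and those that they do not.

\begin{lem}\label{fock}
Let $M\in\Perf\cP_N$ satisfy $\Hom^*(F,M)p_F\ne0$.
Then a shift of $G$ is a direct summand of the image of $M$ in $\Perf\cP$.
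\end{lem}

\begin{proof}
Let $F'\in\cA$ be the Serre dual of $F$, with trace $\tau:H^0\cA(F,F')\to k$.
By \eqref{basis} and \eqref{vacuum}, the map $x\mapsto xp_F$ identifies $H^*\cA(F,F')$ with $p_{F'}H^*\cP_N(F,F')p_F$.
Composition followed by $\tau$ thus gives, for $M'\in\Perf\cP_N$, a natural map
\begin{equation}\label{serre}
p_{F'}\Hom^*(M',F')\to\bigl(\Hom^*(F,M')p_F\bigr)^*.
\end{equation}
Both sides are cohomological in $M'$.
For $M'=G$, the two paired spaces are
$$
\bigoplus_wp_{F'}H^*\cA(G,F')s_w^*\qquad\text{and}\qquad\bigoplus_ws_wH^*\cA(F,G)p_F,
$$
where $w$ runs over the words at $G$.
They are finite-dimensional in each degree.
By \eqref{vacuum}, summands indexed by different words are orthogonal.
On summands indexed by the same word, the pairing is the Serre pairing of $\cA$.
So \eqref{serre} is bijective for $G$, and hence for every object of $\thick(G)=\Perf\cP_N$.

Apply this to $M$.
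We get homogeneous morphisms $\alpha:F\to M$ and $\beta:M\to F'$ with $p_{F'}\beta\alpha p_F=xp_F$, where $0\ne x\in H^0\cA(F,F')=H^0\varphi(F')$.
Choose a functional $\lambda$ on this space with $\lambda(x)=1$, and let $\xi\in H^0\varphi(F)$ be the class of $1_F$.

In $\cP$ we may use the index $N$, which does not occur in $p_F$.
By \eqref{dual} we have $p_F\xi e_N=\xi e_N$, and therefore
$$
(e'_N\lambda)\,p_{F'}\beta\alpha p_F\,(\xi e_N)=e'_N\lambda x\xi e_N=\lambda(x)\,e'_Nce_N=1_G.
$$
Thus $1_G$ factors through a shift of the image of $M$.
\end{proof}

\begin{lem}\label{leavitt}
Let $M\in\Perf\cP_N$ be nonzero and satisfy $\Hom^*(G,M)p_G=0$.
Then a shift of $G$ is a direct summand of $M$.
\end{lem}

\begin{proof}
All words in this proof are words at $G$.
Put $R=H^*\cP_N(G,G)$, $I=Rp_GR$ and $L=R/I$.
An element $z\in I$ is a finite sum of terms $s_wxp_Gs^*_{w'}$.
Hence
\begin{equation}\label{long}
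zs_\rho=0=s_\rho^*z\qquad\text{for all sufficiently long words }\rho.
\end{equation}
The elements
$$
q_l=1-\sum_{|w|=l}s_ws_w^*=\sum_{|w|<l}s_wp_Gs_w^*
$$
lie in $I$, and they satisfy $zq_l=z=q_lz$ for $l\gg0$.
It follows that $L$ is flat over $R$ on both sides.

The ring $L$ is spanned by the elements $s_ws^*_{w'}$, because $x=\sum_ixs_is_i^*$ in $L$ for $x\in H^*\cA(G,G)$.
We check that it is graded von Neumann regular, as one does for Leavitt algebras; compare \cite{Haz}.
For $h\ge1$, let $\Omega_h$ be the finite set of words of degree at least $h$ whose proper initial segments all have degree less than $h$.
In $L$ we have
$$
\sum_{w\in\Omega_h}s_ws_w^*=1,\qquad s_w^*s_{w'}=\delta_{ww'}\quad(w,w'\in\Omega_h).
$$
For $h>\deg\nu$, we can thus expand $s_\mu s_\nu^*$ as the sum of the $s_{\mu\rho}s^*_{\nu\rho}$ over $\rho\in\Omega_{h-\deg\nu}$.
So every $z\in L$ of degree $j$ can be written, for $h\gg0$, as
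\begin{equation}\label{matrix}
z=\sum_{w\in\Omega_{h+j},\ w'\in\Omega_h}\gamma_{ww'}\,s_ws_{w'}^*,
\end{equation}
where $(\gamma_{ww'})$ is a homogeneous matrix of scalars.
A homogeneous generalized inverse of this matrix gives an element $z'$ with $zz'z=z$.
This proves regularity.
Consequently, finitely generated graded projective $L$-modules are closed under kernels, cokernels and extensions, and $\Hom_L(-,L)$ is exact on them.

By flatness, the functors
$$
H(M')=\Hom^*(G,M')\otimes_RL,\qquad H'(M')=L\otimes_R\Hom^*(M',G)
$$
are cohomological on $\Perf\cP_N=\thick(G)$.
Starting from $M'=G$, we see that $H(M')$ is always finitely generated and projective.
The five lemma then shows that composition induces an isomorphism
$$
H'(M')\xrightarrow{\ \cong\ }\Hom_L(H(M'),L).
$$

The hypothesis says that $I$ annihilates $\Hom^*(G,M)$.
So $H(M)=\Hom^*(G,M)$, which is nonzero.
There are therefore homogeneous morphisms $\alpha:G\to M$ and $\beta:M\to G$ such that $\beta\alpha$ is nonzero in $L$.
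By \eqref{matrix}, there are words $w,w'$ with
$$
s_w^*\beta\alpha s_{w'}=\gamma1_G+z,\qquad\gamma\in k^\times,\quad z\in I.
$$
For a long word $\rho$, \eqref{long} gives $s_\rho^*s_w^*\beta\alpha s_{w'}s_\rho=\gamma1_G$.
Thus $1_G$ factors through a shift of $M$.
\end{proof}

\begin{prop}\label{simple}
The category $\Perf\cP$ is simple.
\end{prop}

\begin{proof}
It is nonzero by \eqref{basis}, and it is generated by $G$.
By Proposition \ref{lattice}(2), it suffices to show that each nonzero finite twisted complex over $\cP$ has a shift of $G$ as a summand.
Such a complex is the image of a nonzero object $M\in\Perf\cP_N$ for some $N$.

If $\Hom^*(F,M)p_F\ne0$, apply Lemma \ref{fock}.
Suppose that this space is zero.
By \eqref{vacuum}, the functor $a\mapsto\Hom^*(a,M)p_a$ on $\Perf\cA$ is a direct summand of a cohomological functor, so it is cohomological.
It vanishes on the generator $F$, hence on $G$, and Lemma \ref{leavitt} applies.
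\end{proof}

We can now assemble the composition series.
Together with \eqref{six}, the following proves Theorem \ref{mainB}.

\begin{thm}\label{nine}
The category $\Perf\cD$ has a composition series of length nine.
\end{thm}

\begin{proof}
Put $\cS=\thick(\cA,\cN)$.
By Proposition \ref{bottom}, $\cN$ has a composition series of length four.
By Proposition \ref{normal}(2), the functor $\cS/\cN\to\Perf\cP$ is an equivalence up to summands.
So $\cS/\cN$ is simple by Proposition \ref{simple}.

Since $C_\sigma$ is the cone of $B\to G$ and $C_t$ is the cone of $B\to B'$, we have $\cS=\thick(B,C_u,\cA,C_v,B')$.
Lemma \ref{sod} and \eqref{six} give
$$
\Perf\cD/\cS=\bigl\la\la U_0,U\ra/\thick(C_u),\ \la V,V_0\ra/\thick(C_v)\bigr\ra.
$$
By Lemma \ref{collapse}, the two components are, up to summands, $\Perf k[y]$ and $\Perf k[y']$.

The graded ring $k[y]$ has global dimension one, so a perfect dg module over it is quasi-isomorphic to its cohomology.
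Such a module either lies in $\thick(k)$ or has a shift of $k[y]$ as a summand.
The category $\thick(k)$ is simple by Lemma \ref{square}, with $y$ given weight one.
Thus $\Perf k[y]$ has a composition series of length two, and so does $\Perf k[y']$.
The total length is $4+1+2+2=9$.
\end{proof}

\section{Smooth projective varieties of finite length}

From now on $k=\CC$, all functors are derived, and $X$ is a fixed smooth projective variety.
Orlov's results on gluing \cite{Orl16} embed the category $\Perf\cD$ attached to $\db(X)$ in the derived category of a variety.
This is not enough for us, because the complement must also have finite length.
We adapt his use of projective bundles so as to keep track of the complement.

A {\it tower} is an iterated Grassmann bundle over a point.
It is smooth, projective and rational.
Let $\pi:T'\to T$ be a Grassmann bundle with positive-dimensional fibres and universal quotient bundle $Q$.
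Then $\db(T')$ has a semiorthogonal decomposition into copies of $\db(T)$, among which $\pi^*\db(T)$ and $\pi^*\db(T)\otimes Q$ occur in this order \cite{Kap,Orl92}.
Hence every tower has a full exceptional sequence containing its structure sheaf.
An {\it enlargement} of a tower $T$ is an iterated Grassmann bundle $\pi:T'\to T$ together with a section $\varepsilon$.

\begin{lem}\label{bundle}
Let $T$ be a tower and $N\in\db(T)$.
There are an enlargement $(T',\pi,\varepsilon)$ and an exceptional object $R\in\db(T')$ such that
$$
\pi_*R\cong N,\qquad\Hom^*(R,\pi^*\db(T))=0,\qquad\varepsilon^*R=0,
$$
and such that $\thick(\pi^*\db(T),R)$ is generated by a subset of a full exceptional sequence.
\end{lem}

\begin{proof}
Represent $N$ by a complex of vector bundles in degrees $[\alpha,\beta]$, and suppose that $\alpha<\beta$.
Then $N$ is the fibre of a morphism $N^{<\beta}\to N^\beta[1-\beta]$, where $N^{<\beta}$ is the brutal truncation.
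Pull this morphism back to $T\times\PP^1$, and compose it with the morphism induced by a nonzero map $\cO_{\PP^1}\to\cO_{\PP^1}(-2)[1]$.
The fibre of the composite has Tor-amplitude in $[\alpha,\beta-1]$, and its pushforward to $T$ is $N$.

By repeating this, we obtain a vector bundle $\cE$ on some $T_1=T\times(\PP^1)^l$ such that $\cE[-\alpha]$ pushes forward to $N$.
Take one more factor $\PP^1$, and add two copies of its $\cO(-1)$ to $\cE$.
The pushforward is unchanged, and now $\cE$ has rank at least two and has a line bundle summand.

Let $T_2\to T_1$ be the bundle of rank one quotients of $\cE$.
It has a section, and its tautological bundle $\cO(1)$ pushes forward to $\cE$.
Let $\FF_1$ be the blow-up of $\PP^2$ at a point, with exceptional curve $e$ and hyperplane class $h$.
It is a tower, with the full exceptional sequence $(\cO,\cO(h),\cO(2h),\cO_e)$.
Set
$$
T'=T_2\times\FF_1,\qquad R=(\cO(1)\boxtimes\cO_e)[-\alpha],
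$$
and choose a section whose component in $\FF_1$ is a constant point outside $e$.
The three formulas follow.
The variety $T_2$ has a full exceptional sequence containing $\cO(1)$ and the pullback of a full exceptional sequence of $T$.
Taking box products with the sequence on $\FF_1$ proves the last assertion.
\end{proof}

For a closed embedding $i:X\to T$ into a tower, let
$$
\cG(T)=\la\db(T),\db(X)\ra
$$
be the gluing along the bimodule $\RHom(M,a)=\RHom_X(i^*M,a)$, where $M\in\db(T)$ and $a\in\db(X)$.
We embed $X$ in an enlargement $T'$ by $\varepsilon i$.
Then $\pi^*$ identifies $\cG(T)$ with a full subcategory of $\cG(T')$.

\begin{dfn}
Let $\cX$ be a thick subcategory of an enhanced triangulated category, and let $N\in\cX$.
An exceptional object $R$ is a {\it right copy of $N$ over $\cX$} if $\Hom^*(R,\cX)=0$ and some morphism $N\to R$ induces isomorphisms $\Hom^*(z,N)\cong\Hom^*(z,R)$ for all $z\in\cX$.
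A {\it left copy} is defined dually.
\end{dfn}

For a right copy, $\la\cX,R\ra$ is the gluing of $\cX$ and $\Perf k$ along the module represented by $N$.
So it depends only on $\cX$ and $N$.
The same holds for left copies.

\begin{prop}\label{copy}
Let $\cX\subseteq\cG(T)$ be a thick subcategory such that $\cG(T)/\cX$ has finite length, and let $N\in\cX$.
Suppose that $\Hom^*(\db(X),N)=0$ (resp.\ $\Hom^*(N,\db(X))=0$).
Then there are an enlargement $T'$ and a right (resp.\ left) copy $R\in\cG(T')$ of $N$ over $\cX$ such that $\cG(T')/\thick(\cX,R)$ has finite length.
\end{prop}

\begin{proof}
In the first case $N\in\db(T)$, and we take $R$ from Lemma \ref{bundle}.
Its restriction to $X$ is zero, so it is orthogonal to $\db(X)$ on both sides.
The counit $\pi^*N\to R$ makes it a right copy of $N$ over all of $\cG(T)$.

In the second case, take the triangle $a\to N\to M\to a[1]$ with $a\in\db(X)$ and $M\in\db(T)$.
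Apply Lemma \ref{bundle} to $M^\vee$ and dualize.
This gives a left copy $R\to\pi^*M$ over $\pi^*\db(T)$, again orthogonal to $\db(X)$ on both sides.
The morphism lifts to $R\to N$.
The lift induces an isomorphism on $\Hom^*(-,z)$ for $z\in\db(T)$, because $\Hom^*(a,z)=0$.
For $z\in\db(X)$ both groups vanish.
So $R$ is a left copy of $N$ over $\cG(T)$.

In either case, Lemma \ref{sod} identifies the successive quotients of
$$
\thick(\cX,R)\subseteq\thick(\cG(T),R)\subseteq\cG(T')
$$
with $\cG(T)/\cX$ and $\db(T')/\thick(\pi^*\db(T),R)$.
Both have finite length.
\end{proof}

The objects produced in this way are orthogonal to $\db(X)$.
We also need two objects which interact with it.
They come from a quiver flag variety, as in Craw's multigraded linear series \cite{Cra}.

\begin{lem}\label{pair}
There are a closed embedding $i:X\to T$ into a tower and an exceptional pair $(P,Q)$, contained in a full exceptional sequence of $\db(T)$, such that $i^*P$ and $i^*Q$ are generators of $\db(X)$ and the map
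$$
\Hom^*(P,Q)\to\Hom^*(i^*P,i^*Q)
$$
is bijective.
\end{lem}

\begin{proof}
Choose an embedding $X\subseteq\PP^n$ with $n\ge1$, put $r=\dim X+1$, and let $\cE=\bigoplus_{j=1}^r\cO_X(j)$.
This is a generator by \cite[Theorem 4]{Orl09}.
The global sections of $\bigoplus_{j=1}^r\cO_{\PP^n}(j)$ embed $\PP^n$, and hence $X$, in a Grassmannian $T_1$ whose universal quotient bundle $P$ restricts to $\cE$.

Put $H=\Hom(\cE,\cE(l)^{\oplus2})$.
For $l\gg0$, the higher extension groups between these bundles vanish, and the evaluation $H\otimes\cE\to\cE(l)^{\oplus2}$ is surjective.
Note that $\dim H>2$ unless $X$ is a point.
If $X$ is not a point, let $T\to T_1$ be the Grassmann bundle of rank $2r$ quotients of $H\otimes P$, with universal quotient $Q$.
The evaluation lifts $X$ to $T$, with $i^*Q=\cE(l)^{\oplus2}$.
The bundles $P$ and $\cO$ belong to Kapranov's sequence on $T_1$, so $(P,Q)$ is part of a full exceptional sequence on $T$.
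Finally,
$$
\Hom^*_T(P,Q)=\Hom^*_{T_1}(P,H\otimes P)=H,
$$
and restriction to $X$ is the identity of $H$.
If $X$ is a point, take $T=\FF_1$, the pair $(\cO(-e),\cO)$, and a point outside $e$.
\end{proof}

\begin{prop}\label{glued}
There is a closed embedding of $X$ into a tower $T$ such that $\cG(T)$ has finite length.
\end{prop}

\begin{proof}
By Theorem \ref{nine}, it suffices to find a subcategory of some $\cG(T)$ which has the form $\Perf\cD$ and whose quotient has finite length.
We start from Lemma \ref{pair} and enlarge $T$ several times, keeping its name.

{\it Step 1: the object $U$ and the category $\cA$.}
Let $U$ be the fibre of the canonical morphism $Q\to i^*Q$ in $\cG(T)$.
It is exceptional.
For $a\in\db(X)$ we have
\begin{gather*}
\Hom^*(U,a)=0,\qquad\Hom^*(a,U)=\Hom^*(a,i^*Q)[-1],\\
\Hom^*(P,U)=0=\Hom^*(U,P).
\end{gather*}
The vanishing of $\Hom^*(P,U)$ is the bijectivity in Lemma \ref{pair}.
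Put $\cY=\la\db(X),U\ra$.
Right mutation through $U$, defined by the triangles
$$
\mu(a)\to a\to\Hom^*(a,U)^*\otimes U\to\mu(a)[1],
$$
is fully faithful on $\db(X)$.
Let $\cA$ be the induced dg enhancement of its image, so that $\cY=\la U,\Perf\cA\ra$.
With $S_X$ the Serre functor of $\db(X)$, the triangles give natural isomorphisms
$$
\Hom^*(P,\mu(a))\cong\Hom^*(i^*P,a),\qquad
\Hom^*(U,\mu(a))\cong\Hom^*(S_X^{-1}i^*Q,a).
$$
Set $G=\mu(i^*P)$ and $F=\mu(S_X^{-1}i^*Q)$.
These are generators of $\Perf\cA$.
The object $U$ is a left copy of $F$ over $\Perf\cA$, and $P$ is a left copy of $G$ over $\cY$.

Form $m$ and $\cD$ from $(\cA,F,G)$ as in Section 3.
Then $\cY$ is identified with the subcategory $\la U,\Perf\cA\ra$ of $\Perf\cD$.
Moreover, $\cG(T)/\la P,\cY\ra\cong\db(T)/\la P,Q\ra$ has finite length.

{\it Step 2: the object $B$.}
In $\Perf\cD$, the object $B$ is a left copy of $G\oplus U[m]$ over $\cY$.
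Let $K$ be the fibre of $P\to G$.
Then $\Hom^*(K,\cY)=0$ and $\Hom^*(K,P)=k$.
So the object $K\oplus U[m-1]$ has no nonzero morphisms to $\db(X)$, and Proposition \ref{copy} gives a left copy $R$ of it over $\la P,\cY\ra$.

The space $\Hom^*(R,P)$ is spanned by the composite $R\to K\to P$.
Let $B$ be the cone of this composite.
It is exceptional, and $\la R,P\ra=\la P,B\ra$.
There is a morphism of triangles
$$
\begin{array}{ccccc}
R&\longrightarrow&P&\longrightarrow&B\\
\big\downarrow&&\big\|&&\big\downarrow\\
K\oplus U[m-1]&\longrightarrow&P&\longrightarrow&G\oplus U[m].
\end{array}
$$
By the five lemma, $B$ is a left copy of $G\oplus U[m]$ over $\cY$.
The quotient of $\cG(T)$ by $\la P,B,\cY\ra$ has finite length.
Hence so does the quotient by $\la B,\cY\ra$.

{\it Step 3: the remaining objects.}
In $\Perf\cD$, the object $U_0$ is a left copy of $U\oplus U[1]$ over $\la B,\cY\ra$.
Proposition \ref{copy} supplies such a copy, since $\Hom^*(U,\db(X))=0$.

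We next add $V$, $V_0$ and $B'$, in this order.
If $z$ is one of them, the restriction of $\cD(-,z)$ to the objects already constructed is a perfect module $N_z$, and $z$ is a right copy of $N_z$.
On the full dg subcategory formed by $U$ and $\cA$, the module $N_z$ is a sum of shifts of
$$
\cD(-,V)\cong\cD(U,-)^*.
$$
For $a\in\db(X)\subseteq\cY$, the space $\Hom^*(a,N_z)$ is therefore a sum of shifts of $\Hom^*(U,a)^*=0$.
So Proposition \ref{copy} applies each time.
We end with $\Perf\cD\subseteq\cG(T)$, and the quotient has finite length.
\end{proof}

A blow-up along $X$ contains several copies of $\db(X)$.
The last step gives each of them its own copy of $\db(T)$.
This is possible because a factor $\PP^1$ doubles the number of copies of $\db(T)$ and raises the codimension only by one.

\begin{thm}\label{geom}
Let $X\subseteq T$ be as in Proposition \ref{glued}.
For $l\gg0$, the blow-up $Y$ of $T\times(\PP^1)^l$ along $X\times\{\mathrm{pt}\}$ has a derived category of finite length.
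\end{thm}

\begin{proof}
Put $T^+=T\times(\PP^1)^l$, and let $r$ be the codimension of $X$ in $T^+$.
Choose $l$ so that $r\ge2$ and $2^l\ge r-1$.
Let $\rho:Y\to T^+$ be the blow-up, $\iota:E\to Y$ the exceptional divisor, and $q:E\to X$ the projection.
Recall that
\begin{equation}\label{vanish}
\rho_*\cO(dE)=\cO\quad(0\le d\le r-1),\qquad q_*\cO_E(dE)=0\quad(1\le d\le r-1).
\end{equation}
Number a full exceptional sequence of line bundles on $(\PP^1)^l$ backwards, as $\cL_0,\dots,\cL_{2^l-1}$, so that $\Hom^*(\cL_j,\cL_{j'})=0$ for $j<j'$.
For $0\le j\le r-2$, let $\cG_j\subseteq\db(Y)$ be generated by the objects
$$
M_j=\rho^*(M\boxtimes\cL_j)(jE)\quad(M\in\db(T)),\qquad
a_j=(\iota_*q^*a)(jE)\quad(a\in\db(X)).
$$
Both functors are fully faithful \cite{Orl92}.
By adjunction, $\RHom(M_j,a_j)\cong\RHom_X(i^*M,a)$.
The formula $\iota^!=\iota^*(-)\otimes\cO_E(E)[-1]$ and \eqref{vanish} give $\Hom^*(a_j,M_j)=0$.
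Hence $\cG_j\cong\cG(T)$, which has finite length.

Let $j<j'$ and put $d=j'-j$, so that $1\le d\le r-2$.
The group $\Hom^*(M_j,M'_{j'})$ vanishes by the first formula in \eqref{vanish} and the choice of the $\cL_j$.
The groups $\Hom^*(M_j,a_{j'})$ and $\Hom^*(a_j,M_{j'})$ vanish because $q_*\cO_E(dE)=0$ and $q_*\cO_E((d+1)E)=0$, respectively.
These two equalities together give $\Hom^*(a_j,a'_{j'})=0$, since $\iota^!\iota_*N$ is an extension of $N(E)[-1]$ by $N$.
Thus the $\cG_j$ are semiorthogonal, and $\cS=\la\cG_{r-2},\dots,\cG_0\ra$ has finite length.

Let $\cK\subseteq\cS$ be generated by all the objects $a_j$.
Orlov's blow-up formula \cite{Orl92}, twisted by $\cO(-E)$, reads
$$
\db(Y)=\la\cK,\ \rho^*\db(T^+)(-E)\ra.
$$
It identifies $\db(Y)/\cK$ with $\db(T^+)$.
The sequences
$$
0\to\cO((j-1)E)\to\cO(jE)\to\cO_E(jE)\to0\qquad(0\le j\le r-2)
$$
show that $M_j$ corresponds to $M\boxtimes\cL_j$ under this identification.
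Therefore
$$
\db(Y)/\cS\cong\db(T^+)/\thick(\db(T)\boxtimes\cL_j\mid0\le j\le r-2).
$$
The right-hand side has finite length by Lemma \ref{sod}, and so $\db(Y)$ has finite length.
\end{proof}

An elliptic curve already settles Problem \ref{problem}.

\begin{ex}\label{elliptic}
Let $X$ be an elliptic curve, and let $Y$ be as in Theorem \ref{geom}.
The blow-up formulas give
$$
h^{2,1}(Y)=h^{1,0}(X)=1,\qquad K_0(Y)\cong K_0(T^+)\oplus K_0(X)^{\oplus(r-1)}.
$$
The group $K_0(X)\cong\ZZ\oplus\operatorname{Pic}X$ is uncountable.
So both conclusions of Theorem \ref{known} fail, and $\db(Y)$ has finite length but no full exceptional sequence.

The admissible subcategory $\db(X)\subseteq\db(Y)$ is not of finite length.
Indeed, the penultimate term of a composition series would be a maximal proper thick subcategory with a generator.
Every proper thick subcategory of $\db(X)$ is carried by an autoequivalence into the subcategory of complexes with finite support \cite{HO}.
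If it has a generator, its image is supported on a single finite set, and so it is not maximal.
\end{ex}

\end{document}
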